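\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{main}{Main~Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Spherical Averages via Fourier Series]{Spherical Averages on Nilpotent Groups\\ via Fourier Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real $d\times d$ matrix $A$ defines a nilpotent group $\mathbb{G}_A\cong\R^{d+1}$ and a maximal operator over the horizontal spheres of this group. J.~Kim recently described the range of $p$ for which this operator is bounded on $L^p$ in terms of the multiplicities of the real eigenvalues of $A$. We give a short proof of this classification. Expanding the averages in a Fourier series in the square of the radius produces operators whose phases are exactly bilinear, and bounds for these operators can be read off from the eigenvalues.
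\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A$ be a real $d\times d$ matrix and let $\sigma$ be the surface measure on $S^{d-1}$. For $(x,u)\in\R^d\times\R$, put
\begin{align}\label{avg}
\mathcal{A}_tf(x,u):=\int_{S^{d-1}}f\big(x-ty,\,u-t\langle Ax,y\rangle\big)\,d\sigma(y),\qquad
\mathcal{M}f:=\sup_{t>0}|\mathcal{A}_tf|.
\end{align}
Thus $f$ is averaged over the points $(x,u)\cdot(-ty,0)$ of the group $\mathbb{G}_A$, which is $\R^{d+1}$ with the product
$$(x,u)\cdot(y,v)=\big(x+y,\,u+v+\langle Ax,y\rangle\big).$$

For $A=0$ and $d\ge3$, Stein \cite{St} showed in 1976 that $\mathcal{M}$ is bounded on $L^p$ exactly when $p>\frac{d}{d-1}$. An invertible skew-symmetric $A$ gives the Heisenberg group, where the problem goes back to the 1997 paper of Nevo and Thangavelu \cite{NT1}. In 2004, Stein's range was obtained there for $d\ge4$ by M\"uller and Seeger \cite{MS}, using Fourier integral operators, and by Narayanan and Thangavelu \cite{NT2}, using spectral theory. Ryu and Seeger \cite{RS} later reached all two-step groups in exponential coordinates with $d\ge3$. Spheres in tilted planes are treated by Anderson, Cladek, Pramanik and Seeger \cite{ACPS} and by Ryu \cite{R}.

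Matrices that are not skew-symmetric were studied by Kim. He proved in \cite{K1} that Stein's range persists if $A$ has no real eigenvalue, and in \cite{K2} that repeated real eigenvalues make the range smaller. The purpose of this note is to prove both results by one short argument.

\subsection{Results on Spherical Maximal Functions}
\begin{definition}
Let $\mu_1,\dots,\mu_d\in\mathbb{C}$ be the eigenvalues of $A$, repeated according to algebraic multiplicity. An eigenvalue is \emph{semisimple} if its algebraic and geometric multiplicities agree. We write $m$ for the largest algebraic multiplicity of a real eigenvalue of $A$, and we set $m=1$ if there is no real eigenvalue.
\end{definition}

The following are Main Theorems 1 and 2 of \cite{K2}. In both, $d\ge3$ and $1\le p\le\infty$.

\begin{main}\label{main1}
If $A$ has no real eigenvalue, then $\mathcal{M}$ is bounded on $L^p(\R^{d+1})$ if and only if $p>\frac{d}{d-1}$.
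\end{main}

\begin{main}\label{main2}
Suppose that $A$ is invertible, that it has a real eigenvalue, and that all its real eigenvalues are semisimple. If $m\le d-2$, then $\mathcal{M}$ is bounded on $L^p(\R^{d+1})$ if and only if $p>\frac{d-m+1}{d-m}$. If $m=d$, then $\mathcal{M}$ is unbounded on $L^p(\R^{d+1})$ for every $p<\infty$.
\end{main}

\begin{remark}
We prove boundedness for $p>\frac{d-m+1}{d-m}$ for \emph{every} real matrix with $m\le d-2$. Invertibility and semisimplicity are used only to show that this range is sharp. As in \cite{K2}, the case $m=d-1$ is left open.
\end{remark}

\subsection{Sobolev Regularity on $L^2(dx\,du\,dt)$}
The same estimates give the space-time smoothing of \cite{K2}, again for every real matrix. Here $L^2_\alpha$ is the usual Sobolev space.

\begin{theorem}\label{sob}
Let $d\ge2$, $\psi\in C_c^\infty(\R^d)$ and $\alpha<\frac{d-m}{2}$. Then
$$\|\psi(x)\mathcal{A}_tf(x,u)\|_{L^2_\alpha(\R^{d+1}\times[1,2])}\le C\|f\|_{L^2(\R^{d+1})}.$$
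\end{theorem}

\begin{remark}
The proof in \cite{K2} also localizes $x$. This cannot be avoided if $\alpha>0$ and $A\neq0$: the map $f\mapsto f(x+x_0,u+\langle Ax_0,x\rangle)$ commutes with $\mathcal{A}_t$ and preserves $L^2$ norms, but it sends $L^2_\alpha$ norms to infinity as $|Ax_0|\to\infty$.

Main Theorem 3 of \cite{K2} contains, in addition, two assertions about a fixed $t$. They play no part in the maximal theorems, and we do not prove them. The negative one needs some restriction on $m$, since for $A=I$ it would say that $\mathcal{A}_t$ is unbounded on $L^2$.
\end{remark}

\noindent{\bf Notations.} We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on $d$, $A$, the exponents and the fixed cutoff functions. The Fourier transform is $\widehat g(\xi)=\int g(x)e^{-2\pi i\langle x,\xi\rangle}dx$. For an operator $T$ on $L^2(\R^d)$, its norm is $\|T\|$.

\subsection{Idea of Proof}
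The proof in \cite{K2} expands $\widehat\sigma$ asymptotically and arrives at the phase $\langle Ax,\xi\rangle+t|x+\xi|$, whose mixed Hessian involves the variable matrix $A+\frac{t}{|x+\xi|}I$. It then needs a Sobolev embedding in $t$, Littlewood--Paley theory on $\mathbb{G}_A$, several frequency regimes, and a separate kernel analysis near each real eigenvalue.

We do not take the Fourier transform of $\sigma$. Let $n$ be the frequency dual to $t^2$ and let $\lambda$ be the frequency dual to $u$. With $z=x-ty$, the phase becomes
\begin{align}\label{phase}
\Phi(x,z)&:=n|x-z|^2-\lambda\langle Ax,x-z\rangle\nonumber\\
&\ =\big\langle(\lambda A-2nI)x,z\big\rangle+\big(n|x|^2-\lambda\langle Ax,x\rangle\big)+n|z|^2 .
\end{align}
The last two terms do not affect $L^2$ norms, and the first is bilinear with a \emph{constant} matrix. So the square of the operator norm is at most a constant times $\prod_i(1+|\lambda\mu_i-2n|)^{-1}$. At most $m$ of the numbers $|\lambda\mu_i-2n|$ can be small at once, and this gives the exponent $d-m$.

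The individual tools are classical. Removing a supremum over radii by writing spheres as superpositions of complex Gaussians is the device of Magyar \cite{M} for spheres in $\Z^d$. Frequencies dual to the defining function of the sphere and to the center are used in \cite{MS,RS}. The dyadic interpolation follows Rubio de Francia \cite{RdF}, and freezing the phase at small scales is familiar from Ricci and Stein \cite{RiS}. The examples for the lower bounds are versions of those in \cite{St,K2}. Apart from textbook facts, the only result we quote is the maximal theorem for the parabola \cite{NRW}, stated in the Appendix.

\medskip
\noindent{\bf Organization.}
Section \ref{sec2} reduces the upper bounds to one $L^2$ inequality. Section \ref{sec3} treats a single scale, and Section \ref{sec4} sums over the scales. Section \ref{sec5} gives the lower bounds, and Section \ref{sec6} proves Theorem \ref{sob}. The Appendix bounds the maximal function over horizontal balls.

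\section{Reduction to Oscillatory Integral Operators $T^\lambda_{n,k}$}\label{sec2}

It suffices to bound $\mathcal{M}f$ for $0\le f\in C_c(\R^{d+1})$. Indeed, monotone convergence extends the bound to lower semicontinuous $f\ge0$, and any $|f|\in L^p$ has such a majorant with almost the same norm.

\subsection{Fourier Series in the Squared Radius}
Take a nonnegative function in $C_c^\infty((0,\infty))$ that is positive on $[1,4]$, and let $\phi$ be its convolution with $\one_{[0,1]}$. Then $0\le\phi\in C_c^\infty((0,\infty))$, $\phi>0$ on $[1,4]$, and $\widehat\phi(n)=0$ for all integers $n\ne0$. Define
$$a(y):=|y|^{2-d}\phi(|y|^2),\qquad K_n(y):=a(y)e^{2\pi in|y|^2},$$
and, for $k\in\Z$,
\begin{align}\label{Tnk}
\mathcal{T}_{n,k}f(x,u)&:=\int_{\R^d}f\big(x-2^ky,\,u-2^k\langle Ax,y\rangle\big)K_n(y)\,dy\nonumber\\
&\ =\frac12\int_0^\infty\phi(s)\,\mathcal{A}_{2^k\sqrt s}f(x,u)\,e^{2\pi ins}\,ds.
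\end{align}
The second line is the first in polar coordinates with $s=|y|^2$. The same computation gives
\begin{align}\label{mean}
\int K_n(y)\,dy=0\quad\text{for }n\in\Z\setminus\{0\}.
\end{align}

\begin{lemma}\label{point}
If $0\le f\in C_c(\R^{d+1})$, then $\mathcal{M}f\lesssim\sup_{k\in\Z}\sum_{n\in\Z}|\mathcal{T}_{n,k}f|$.
\end{lemma}
\begin{proof}
Fix $x,u,k$ and put $h(s)=\phi(s)\mathcal{A}_{2^k\sqrt s}f(x,u)\ge0$. By (\ref{Tnk}), the continuous periodic function $\sum_{l\in\Z}h(s+l)$ has Fourier coefficients $2\mathcal{T}_{-n,k}f(x,u)$. Hence
$$h(s)\le\sum_lh(s+l)\le2\sum_n|\mathcal{T}_{n,k}f(x,u)|.$$
For $s\in[1,4]$ we have $\phi(s)\gtrsim1$, and $2^k\sqrt s$ runs through $[2^k,2^{k+1}]$.
\end{proof}

\subsection{Frequency Decomposition}
Let $D_0=\{0\}$ and $D_j=\{n\in\Z:2^{j-1}\le|n|<2^j\}$ for $j\ge1$, so that $D_j$ has $2^j$ elements. By Lemma \ref{point},
\begin{align}\label{dec}
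\mathcal{M}f\lesssim\sum_{j\ge0}\mathcal{M}_jf,\quad\text{where}\quad\mathcal{M}_jf:=\sup_{k\in\Z}\sum_{n\in D_j}|\mathcal{T}_{n,k}f|.
\end{align}
Since $|K_n|=a$, each $|\mathcal{T}_{n,k}f|$ is at most a constant times
$$\mathcal{N}f(x,u):=\sup_{t>0}\int_{|y|\le1}\big|f\big(x-ty,\,u-t\langle Ax,y\rangle\big)\big|\,dy.$$
The Appendix shows that $\mathcal{N}$ is bounded on $L^q$ for $q>1$. Therefore
\begin{align}\label{Lq}
\|\mathcal{M}_jf\|_q\lesssim2^j\|f\|_q\quad\text{for }1<q<\infty,\ j\ge0.
\end{align}

\subsection{Uniform $L^2$ Estimate $\Rightarrow$ Maximal Estimate}
Let $f^\lambda(x)=\int f(x,u)e^{-2\pi i\lambda u}du$. Then $(\mathcal{T}_{n,k}f)^\lambda=T^\lambda_{n,k}f^\lambda$, where
\begin{align}\label{Tl}
T^\lambda_{n,k}g(x):=\int_{\R^d}g(x-2^ky)\,e^{-2\pi i\lambda2^k\langle Ax,y\rangle}K_n(y)\,dy.
\end{align}

\begin{proposition}\label{key}
Let $m<d$. For all $j\ge1$ and $\lambda\ne0$,
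\begin{align}\label{keyest}
\sum_{n\in D_j}\sum_{k\in\Z}\|T^\lambda_{n,k}g\|_2^2\lesssim j^2\,2^{-j(d-m)}\|g\|_2^2 .
\end{align}
\end{proposition}

\begin{proof}[Proof of the upper bounds in Main Theorems \ref{main1} and \ref{main2}, given (\ref{keyest})]
Let $r=d-m\ge2$. The Cauchy--Schwarz inequality in $n$, Plancherel's theorem in $u$ and (\ref{keyest}) give
\begin{align}\label{L2}
\|\mathcal{M}_jf\|_2^2\le2^j\sum_{n\in D_j}\sum_k\|\mathcal{T}_{n,k}f\|_2^2\lesssim j^2\,2^{-j(r-1)}\|f\|_2^2\quad\text{for }j\ge1.
\end{align}
Let $\frac{r+1}{r}<p<2$ and $1<q<p$, and write $\frac1p=\frac{1-\theta}{q}+\frac\theta2$. Marcinkiewicz interpolation between (\ref{Lq}) and (\ref{L2}) yields
$$\|\mathcal{M}_jf\|_p\lesssim j\,2^{j(1-\theta(r+1)/2)}\|f\|_p .$$
As $q\to1$, the number $\theta(r+1)/2$ tends to $(r+1)(1-\frac1p)>1$. So for $q$ close to $1$ these bounds are summable over $j\ge1$, while $j=0$ is covered by (\ref{Lq}). By (\ref{dec}), $\mathcal{M}$ is bounded on $L^p$. Interpolation with the trivial $L^\infty$ bound gives all larger $p$.
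\end{proof}

\section{Estimates of Oscillatory Integral Operators}\label{sec3}
In this section we bound $T^\lambda_n:=T^\lambda_{n,0}$. Here $n$ and $\lambda$ may be any real numbers.

\subsection{Bilinear Phases}
\begin{lemma}\label{bil}
Let $B$ be a real $d\times d$ matrix with eigenvalues $\beta_1,\dots,\beta_d$. Suppose that $b(x,z)$ is smooth, vanishes for $|x-z|>C_0$, and satisfies $|\partial_x^\gamma b|\le C_0$ for $|\gamma|\le2d$. Then the operator $S$ with kernel $b(x,z)e^{2\pi i\langle Bx,z\rangle}$ satisfies
$$\|S\|^2\le C(d,C_0)\prod_{i=1}^d(1+|\beta_i|)^{-1}.$$
\end{lemma}
\begin{proof}
With $v=z-z'$, the kernel of $S^*S$ is $\int e^{2\pi i\langle x,B^Tv\rangle}b(x,z)\overline{b(x,z')}\,dx$. It vanishes for $|v|>2C_0$, and integration by parts shows that it is $O((1+|B^Tv|^2)^{-d})$. By Schur's test and a linear change of variables,
$$\|S\|^2\lesssim\int_{\R^d}\frac{dv}{(1+|v|^2+|B^Tv|^2)^{d}}=c_d\det(I+BB^T)^{-1/2}.$$
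It remains to recall Weyl's inequality $\det(I+BB^T)\ge\prod_i(1+|\beta_i|^2)$, which can be seen as follows. The matrix $B$ is unitarily similar to an upper triangular matrix $R$ with diagonal $\beta_1,\dots,\beta_d$. By the Cauchy--Binet formula, $\det(I+RR^*)$ is the sum of the squared moduli of the $d\times d$ minors of $(I\,|\,R)$. Keep only the minors that take, for each $i$, the $i$th column of exactly one of $I$ and $R$. Up to the order of the columns these are triangular, and they contribute $\prod_i(1+|\beta_i|^2)$.
\end{proof}

The kernel of $T^\lambda_n$ is $a(x-z)e^{2\pi i\Phi(x,z)}$. By (\ref{phase}), Lemma \ref{bil} applies with $B=\lambda A-2nI$ and gives
\begin{align}\label{single}
\|T^\lambda_n\|^2\lesssim\Delta(n,\lambda)^{-1},\quad\text{where}\quad\Delta(n,\lambda):=\prod_{i=1}^d\big(1+|\lambda\mu_i-2n|\big).
\end{align}

\subsection{Counting Real Eigenvalues}
\begin{lemma}\label{count}
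For all real $n$ and $\lambda$,
\begin{align}\label{Delta}
\Delta(n,\lambda)^{-1}\lesssim(1+|n|+|\lambda|)^{-(d-m)}\sum_{i=1}^d\big(1+|2n-\lambda\operatorname{Re}\mu_i|\big)^{-1}.
\end{align}
\end{lemma}
\begin{proof}
If $(n,\lambda)\ne(0,0)$ and $\lambda\mu_i=2n$, then $\mu_i$ is the real number $2n/\lambda$. So at most $m$ of the $d$ numbers $|\lambda\mu_i-2n|$ vanish at any point of the unit circle. By compactness and homogeneity, the $d-m$ largest of them are always $\gtrsim|n|+|\lambda|$. The product of the remaining $m\ge1$ factors of $\Delta$ is at least $\min_i(1+|\lambda\mu_i-2n|)$.
\end{proof}

For any real $c$, the sum of $(1+|2n-c|)^{-1}$ over $2^j$ distinct integers $n$ is $O(j)$. Hence (\ref{single}) and (\ref{Delta}) imply
\begin{align}\label{block}
\sum_{n\in D_j}\|T^\lambda_n\|^2\lesssim j\,(2^j+|\lambda|)^{-(d-m)}\quad\text{for }j\ge1.
\end{align}

\section{Upper Bounds, Proof of Proposition \ref{key}}\label{sec4}
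Fix $j\ge1$ and $\lambda\ne0$. Call $k$ \emph{large} if $4^k|\lambda|\ge2^{-jd}$, and \emph{small} otherwise.

\subsection{Large Scales}
The dilation $x\to2^kx$ in (\ref{Tl}) shows that $\|T^\lambda_{n,k}\|=\|T_n^{4^k\lambda}\|$. By (\ref{block}),
\begin{align}\label{large}
\sum_{k\text{ large}}\ \sum_{n\in D_j}\|T^\lambda_{n,k}\|^2\lesssim j\sum_{k\text{ large}}(2^j+4^k|\lambda|)^{-(d-m)}\lesssim j^2\,2^{-j(d-m)},
\end{align}
because only $O(j)$ large $k$ have $4^k|\lambda|\le2^j$, and the other terms decay geometrically.

\subsection{Small Scales}
Here we compare $T^\lambda_{n,k}$ with a Euclidean convolution. Fix $n\in D_j$. We have
$$|\widehat{K_n}(\xi)|\lesssim\min\big\{|\xi|,\ 2^{-jd/2},\ 2^j|\xi|^{-1}\big\}.$$
The first bound follows from (\ref{mean}). The second is (\ref{single}) for $\lambda=0$, since $T^0_n$ is convolution with $K_n$. The third follows from $\|\nabla K_n\|_1\lesssim2^j$. The middle bound is the smallest on only $O(j)$ dyadic ranges of $|\xi|$, so
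\begin{align}\label{euc}
\sup_\xi\sum_{k\in\Z}|\widehat{K_n}(2^k\xi)|^2\lesssim j\,2^{-jd}.
\end{align}

Tile $\R^d$ by cubes $Q$ of side $|\lambda|^{-1/2}$ and center $x_Q$. If $k$ is small, then $2^k\le|\lambda|^{-1/2}$. Thus, on $Q$, the function $T^\lambda_{n,k}g$ depends only on $g_Q:=g\one_{Q^*}$, where $Q^*$ is the concentric dilate of $Q$ by a fixed factor. For $x\in Q$, replacing $Ax$ by $Ax_Q$ in (\ref{Tl}) changes the exponential by $O(2^k|\lambda|^{1/2})$. It also turns the operator into a convolution, with multiplier $\widehat{K_n}(2^k(\xi+\lambda Ax_Q))$. By the theorems of Plancherel and Minkowski,
$$\|T^\lambda_{n,k}g\|_{L^2(Q)}^2\lesssim\int\big|\widehat{K_n}\big(2^k(\xi+\lambda Ax_Q)\big)\big|^2|\widehat{g_Q}(\xi)|^2d\xi+4^k|\lambda|\,\|g_Q\|_2^2 .$$
Sum over small $k$, using (\ref{euc}) and $\sum_{k\text{ small}}4^k|\lambda|\lesssim2^{-jd}$. The result is $O(j2^{-jd}\|g_Q\|_2^2)$. The cubes $Q^*$ have bounded overlap, so summing over $Q$ and $n$ gives
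\begin{align}\label{small}
\sum_{n\in D_j}\ \sum_{k\text{ small}}\|T^\lambda_{n,k}g\|_2^2\lesssim j\,2^{-j(d-1)}\|g\|_2^2 .
\end{align}
Since $m\ge1$, (\ref{large}) and (\ref{small}) prove (\ref{keyest}).\qed

\section{Lower Bounds in Main Theorems \ref{main1} and \ref{main2}}\label{sec5}

\begin{lemma}\label{test}
Let $r\ge0$ be an integer. Suppose that there are a set $\Omega\subset\R^{d+1}$ of positive measure, radii $t(x,u)>0$ for $(x,u)\in\Omega$, and open sets $E_\delta$ for $0<\delta\le\frac14$, such that
\begin{align}\label{ex}
|E_\delta|\lesssim\delta^{r+1}\quad\text{and}\quad\mathcal{A}_{t(x,u)}\one_{E_\delta}(x,u)\gtrsim\delta^r\ \text{ on }\Omega .
\end{align}
Then $\mathcal{M}$ is unbounded on $L^p$ whenever $1\le p<\infty$ and $rp\le r+1$.
\end{lemma}
\begin{proof}
If $r=0$, test on $\one_{E_\delta}$ and let $\delta\to0$. If $r\ge1$, let $f=\sum_{l=2}^{N+1}2^{lr}\one_{E_{2^{-l}}}$. The radius in (\ref{ex}) does not depend on $\delta$, so $\mathcal{M}f\gtrsim N$ on $\Omega$. At each point, $f$ is at most twice its largest term, whence $\|f\|_p^p\lesssim\sum_{l=2}^{N+1}2^{l(rp-r-1)}$. This sum is at most $N$, and it is bounded if $p=1$. Let $N\to\infty$.
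\end{proof}

\begin{proof}[Proof of the lower bound in Main Theorem \ref{main1}]
Take
$$\Omega=\{1\le|x|\le2,\ |u|\le1\},\qquad t=|x|,\qquad E_\delta=\{(z,v):|z|<\delta,\ |v|<2+4\|A\|\}.$$
For $(x,u)\in\Omega$, the integrand in (\ref{avg}) equals $1$ on the cap $|y-x/t|<\delta/t$. So (\ref{ex}) holds with $r=d-1$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Main Theorem \ref{main2}]
Let $\mu$ be a real eigenvalue of multiplicity $m$, and put $B=A-\mu I$. By hypothesis $\mu\ne0$, and $V=\ker B^T$ has dimension $m$. Let $P$ be the orthogonal projection onto $V^\perp$, the range of $B$, and let $r=d-m$. For $|y|=1$ and $z=x-ty$ we have $2t\langle x,y\rangle=|x|^2+t^2-|z|^2$. Hence
$$u-t\langle Ax,y\rangle=\Big[u-\frac\mu2(|x|^2+t^2)-\langle Bx,x\rangle\Big]+\frac\mu2|z|^2+\langle Bx,Pz\rangle .$$
Let $\Omega$ be the set of $(x,u)$ with $|x|\le\frac14$ for which the bracket vanishes at some $t=t(x,u)\in[1,2]$. It has positive measure because $\mu\ne0$. The sets
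$$E_\delta=\Big\{(z,v):|z|<3,\ |Pz|<\delta,\ \Big|v-\frac\mu2|z|^2\Big|<(1+\|B\|)\delta\Big\}$$
have measure $O(\delta^{r+1})$, and on $\Omega$ we have
$$\mathcal{A}_{t(x,u)}\one_{E_\delta}(x,u)\ge\sigma\big(\{y:|Py-Px/t|<\delta/t\}\big)\gtrsim\delta^r .$$
The last inequality is trivial if $r=0$. If $r\ge1$, it holds because the image of $\sigma$ under $P$ has density $c(1-|w|^2)^{(m-2)/2}$ on the unit ball of $V^\perp$, which is $\gtrsim1$ for $|w|\le\frac12$. Lemma \ref{test} now gives both assertions, the case $m=d$ being $r=0$.
\end{proof}

\section{$L^2$ Sobolev Regularity, Proof of Theorem \ref{sob}}\label{sec6}
Since $\mathcal{A}_t$ is bounded on $L^2$ uniformly in $t$, we may assume $\alpha>0$. Changing variables to $s=t^2$ and using $\phi>0$ on $[1,4]$, it suffices to bound
$$F(x,u,s)=\psi(x)\phi(s)\mathcal{A}_{\sqrt s}f(x,u)$$
in $L^2_\alpha(\R^{d+2})$. By (\ref{Tnk}), its Fourier transform in $(u,s)$ at $(\lambda,-n)\in\R^2$ is $2\psi T^\lambda_nf^\lambda$.

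Put $W=1+|n|+|\lambda|$. On the support of $\psi(x)a(x-z)$, every $x$-derivative of $\Phi$ is $O(W)$. So applying $\partial_x^\gamma$ to the kernel of $\psi T^\lambda_n$ gives $W^{|\gamma|}b(x,z)e^{2\pi i\Phi(x,z)}$, where $b$ satisfies the hypotheses of Lemma \ref{bil} uniformly in $n$ and $\lambda$. Therefore
$$\|\psi T^\lambda_ng\|_{L^2_\beta(\R^d)}^2\lesssim W^{2\beta}\Delta(n,\lambda)^{-1}\|g\|_2^2$$
for integers $\beta\ge0$, and by interpolation for all $\beta\ge0$. Using this with $\beta=0$ and $\beta=\alpha$, we obtain
$$\|F\|_{L^2_\alpha}^2\lesssim\int\Big(\int W^{2\alpha}\Delta(n,\lambda)^{-1}dn\Big)\|f^\lambda\|_2^2\,d\lambda .$$
Let $\epsilon=d-m-2\alpha>0$. By (\ref{Delta}), the inner integral is at most a constant times
$$\sum_{i=1}^d\int(1+|n|)^{-\epsilon}\big(1+|2n-\lambda\operatorname{Re}\mu_i|\big)^{-1}dn,$$
which is bounded uniformly in $\lambda$ by H\"older's inequality.\qed

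\section{Appendix}
\subsection{Proof of (\ref{Lq})}
We must show that $\mathcal{N}$ is bounded on $L^q$ for $1<q<\infty$. The theorem of Nagel, Rivi\`ere and Wainger \cite{NRW} states that, for $\kappa=1$, the operator
\begin{align}\label{par}
G\mapsto\sup_{t>0}\frac1t\int_0^t|G(x_1-\rho,\,x_2-\kappa\rho^2)|\,d\rho
\end{align}
is bounded on $L^q(\R^2)$. Rescaling $x_2$ shows that the norm is the same for every $\kappa\ne0$, and $\kappa=0$ is the Hardy--Littlewood theorem.

In polar coordinates, $\mathcal{N}f\le\int_{S^{d-1}}\mathcal{N}_\omega f\,d\sigma(\omega)$, where
$$\mathcal{N}_\omega f(x,u)=\sup_{t>0}\frac1t\int_0^t\big|f\big(x-\rho\omega,\,u-\rho\langle Ax,\omega\rangle\big)\big|\,d\rho .$$
Put $\kappa=\frac12\langle A\omega,\omega\rangle$ and $\Theta(x)=\langle x,\omega\rangle\langle Ax,\omega\rangle-\kappa\langle x,\omega\rangle^2$. Expanding, we find
$$\Theta(x-\rho\omega)=\Theta(x)-\rho\langle Ax,\omega\rangle+\kappa\rho^2 .$$
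So for $G(x,u)=f(x,u+\Theta(x))$,
$$\mathcal{N}_\omega f\big(x,u+\Theta(x)\big)=\sup_{t>0}\frac1t\int_0^t|G(x-\rho\omega,\,u-\kappa\rho^2)|\,d\rho .$$
The right side is the operator (\ref{par}) acting in the planes parallel to $(\omega,0)$ and $(0,1)$. Since the shear $(x,u)\mapsto(x,u+\Theta(x))$ preserves measure, $\|\mathcal{N}_\omega f\|_q\lesssim\|f\|_q$ uniformly in $\omega$. Minkowski's inequality completes the proof.\qed

\begin{thebibliography}{99}
\bibitem{ACPS} T. Anderson, L. Cladek, M. Pramanik and A. Seeger, \emph{Spherical means on the Heisenberg group: stability of a maximal function estimate}, J. Anal. Math. 145 (2021), 1--28.
\bibitem{K1} J. Kim, \emph{Annulus maximal averages on variable hyperplanes}, arXiv:1906.03797.
\bibitem{K2} J. Kim, \emph{Spherical averages on nilpotent groups}, arXiv:2610.36828.
\bibitem{M} A. Magyar, \emph{$L^p$-bounds for spherical maximal operators on $\Z^n$}, Rev. Mat. Iberoam. 13 (1997), 307--317.
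\bibitem{MS} D. M\"uller and A. Seeger, \emph{Singular spherical maximal operators on a class of two step nilpotent Lie groups}, Israel J. Math. 141 (2004), 315--340.
\bibitem{NRW} A. Nagel, N. Rivi\`ere and S. Wainger, \emph{A maximal function associated to the curve $(t,t^2)$}, Proc. Nat. Acad. Sci. U.S.A. 73 (1976), 1416--1417.
\bibitem{NT2} E. K. Narayanan and S. Thangavelu, \emph{An optimal theorem for the spherical maximal operator on the Heisenberg group}, Israel J. Math. 144 (2004), 211--219.
\bibitem{NT1} A. Nevo and S. Thangavelu, \emph{Pointwise ergodic theorems for radial averages on the Heisenberg group}, Adv. Math. 127 (1997), 307--334.
\bibitem{RiS} F. Ricci and E. M. Stein, \emph{Harmonic analysis on nilpotent groups and singular integrals. I. Oscillatory integrals}, J. Funct. Anal. 73 (1987), 179--194.
\bibitem{RdF} J. L. Rubio de Francia, \emph{Maximal functions and Fourier transforms}, Duke Math. J. 53 (1986), 395--404.
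\bibitem{R} J. Ryu, \emph{Perturbed Nevo--Thangavelu maximal functions on two-step nilpotent groups}, arXiv:2611.28400.
\bibitem{RS} J. Ryu and A. Seeger, \emph{Spherical maximal functions on two step nilpotent Lie groups}, arXiv:2309.07725.
\bibitem{St} E. M. Stein, \emph{Maximal functions. I. Spherical means}, Proc. Nat. Acad. Sci. U.S.A. 73 (1976), 2174--2175.
\end{thebibliography}

\end{document}
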